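\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\title[Inverse rough surface problem]{Stability for the inverse random rough surface scattering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study backscattering by a sound-soft surface in $\R^d$ whose height is a Gaussian random field with a pseudo-differential covariance operator of order $-m$. The height is not small compared with the wavelength. For the direct problem, we split the amplitude into a Bragg term and a multiple scattering term. For the inverse problem, we show that oblique backscattering from a single realization determines both the surface and the principal symbol of the covariance. We prove a Lipschitz stability estimate, up to a negative power of the frequency, outside an event of stretched exponentially small probability. The results apply to realizations of slope less than $\tan(\pi/8)$ and to every $m>d+1$, which is the whole range in which the slope is finite. For $m>2d$ we also prove the two-scale law of radar scattering. The proofs combine a quantitative ergodicity estimate with analyticity in the frequency.
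\end{abstract}

\maketitle

\section{Introduction}

Scattering by random rough surfaces is the basic model in radar remote sensing and in the study of sonar reverberation. A radar that looks obliquely at such a surface receives no mirror reflection. Its echo comes from undulations on the scale of the wavelength, which are carried and tilted by much larger ones. The two-scale model of Kur'yanov \cite{Ku} and Wright \cite{Wr}, built on the first-order theory of Rice \cite{Ri}, describes this echo by a Bragg cross-section averaged over the local tilts. Its usual derivation is formal, depends on an artificial cutoff between the scales, and concerns ensemble averages \cite{EG}. In practice only one surface is available. The inverse problem is to recover its shape and its roughness from the echo of that one sample.

Much is known about deterministic boundaries. Local perturbations of a plane were reconstructed from multi-frequency data in \cite{BL,ZZ}. For backscattering, Majda \cite{Ma} recovered convex obstacles from high-frequency asymptotics, and this method was recently developed further in \cite{LLS,LL}. It relies on points of specular reflection. If there are none, the echo of a smooth surface is smaller than every power of the wavelength, and the asymptotics carry no information.

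For random boundaries, the available results use many realizations or the law of the data \cite{BLX,SXL,SL}. Recovery from one realization was introduced for random potentials by Lassas, P\"aiv\"arinta and Saksman \cite{LPS} and extended by Caro, Helin and Lassas \cite{CHL}. Wang, Xu and Zhao \cite{WXZ} made the underlying frequency averaging quantitative. They isolated an event of controlled probability on which the averaged correlations are close to their limit, and on this event they obtained a logarithmic stability estimate by analytic continuation. The closest work on boundaries is that of Helin, Lassas and P\"aiv\"arinta \cite{HLP}, where the boundary is flat and carries a random Robin coefficient that decays with the frequency. All these single-realization results rest on a convergent Born series. To our knowledge, no such result is known when the shape of the boundary is random.

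We solve this problem for sound-soft surfaces of moderate slope by adapting the good-event strategy of \cite{WXZ}. There are two obstacles. First, the height of the surface is many wavelengths, so there is no small perturbation to expand in. Even the leading term depends nonlinearly on the realization, through its height and its normal. We therefore expand around a smoothed copy of the same realization. We then prove an ergodicity estimate that is uniform in the tilt, so that the random tilt can be inserted afterwards. Second, for $m\le 2d$ our norm bound on multiple scattering exceeds the signal. Here we use analyticity in the frequency, not to extrapolate the data but to show that multiply scattered waves are imaged below the surface. The top of the image then gives the surface almost to within a wavelength, and its brightness gives the roughness.

Several tools are borrowed. The imaging functional is the standard radar backprojection \cite{CB}. The splitting of the surface comes from the two-scale model and resembles the paralinearization in \cite{AM}. The Rellich identity is used as in \cite{CM}.

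Section \ref{s2} sets up the model and states the results. Section \ref{s3} treats the direct problem and decomposes the amplitude. In Section \ref{s4} we analyze the two terms of this decomposition and prove the main theorems.

\section{Problem formulation and main results}\label{s2}

Let $d\ge2$ and $n=d-1$. We write points as $X=(x,y)\in\R^n\times\R$ and wave vectors as $\kappa=(\kappa',\kappa_d)$. For a compactly supported real function $f$, put
\[
P(x)=(x,f(x)),\qquad \Gamma=P(\R^n),\qquad \Omega=\{y>f(x)\}.
\]
The upward unit normal of a plane with slope $p$ is $\nu_p=(-p,1)/\sqrt{1+|p|^2}$, and $\nu(x)=\nu_{\nabla f(x)}$. Given $k>0$ and a unit vector $\theta$ with $\theta_d<0$, let
\[
u^0(X)=e^{ik(\theta'\cdot x+\theta_dy)}-e^{ik(\theta'\cdot x-\theta_dy)}
\]
be the field produced by a flat surface. The total field solves
\begin{equation}\label{DSP}
\begin{cases}
(\Delta+k^2)u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,\\
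u=u^0+u^{sc},\qquad (\partial_{|X|}-ik)u^{sc}=o(|X|^{-n/2}).
\end{cases}
\end{equation}
Define the far-field pattern by $u^{sc}(X)=\Phi_k(X)\big(u^\infty(X/|X|)+O(|X|^{-1})\big)$, where $\Phi_k$ is the outgoing fundamental solution of $-\Delta-k^2$. The backscattering amplitude is $A(k\theta)=u^\infty(-\theta)$.

Fix a bounded domain $D\subset\R^n$. The following model allows an anisotropic version of the fields in \cite{LPS}.

\begin{Def}
A random surface of order $-m$ is a function $f=f_0+g$, where $f_0\in C_0^\infty(D)$ is deterministic and $g$ is a centered real Gaussian field supported in $\overline D$ whose covariance operator is a classical pseudo-differential operator of order $-m$. We denote its symbol by $c(x,\xi)$ and its principal symbol by $\sigma(x,\xi)$. The surface is isotropic with strength $h$ if $\sigma(x,\xi)=h(x)|\xi|^{-m}$.
\end{Def}

\begin{Rem}
The function $\sigma$ is nonnegative and even in $\xi$. An example is $g=\sqrt h\,(1-\Delta)^{-m/4}\mathcal W$, with $\mathcal W$ white noise and $\sqrt h$ smooth. Put $s=(m-n)/2$. Almost surely $g\in C^r$ for every $r<s$ (cf.\ \cite{LPS,CHL}). We assume $m>d+1$, that is, $s>1$. If $m\le d+1$ and $\sigma\not\equiv0$, the variance of the mollified gradient diverges at some point, so $f$ is almost surely not Lipschitz.
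\end{Rem}

Fix $0<\gamma<\pi/8$. For $\kappa_d<0$ define the angle of incidence $\vartheta$ by $\kappa_d=-|\kappa|\cos\vartheta$, and set
\[
\mathcal C=\{\kappa:\ \gamma<\vartheta<\pi/2-3\gamma\}.
\]
If $|\nabla f|\le\tan\gamma$, rays with directions in $\mathcal C$ are never reflected straight back, and they meet the surface only once.

\medskip
\noindent{\it Inverse Random Surface Problem:} Given $m$, recover $f$ and $\sigma$ from the values of $A$ on $\mathcal C$, for one realization.
\medskip

We fix the exponents
\[
\alpha=\tfrac12\min\{1,s-1\},\qquad 0<\delta\le\frac{\alpha}{2d+2},\qquad \beta=\frac\delta4,
\]
and a noninteger $r\in(s-\delta,s)$. Note that $r>1+\alpha$. The a priori set is
\[
\mathcal F=\{f\in C^r(\R^n):\ \operatorname{supp}f\subset\overline D,\ \|f\|_{C^r}\le M,\ |\nabla f|\le\tan\gamma\}.
\]
Choose a real $\chi\in C_0^\infty(\mathcal C)$, $\chi\not\equiv0$, whose support may be arbitrarily small. For large $K$ put $\ell=K^{\delta-1}$. Define the image, and its local energy above the height $y$, by
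\begin{align}
J_K(X)&=K^{(m+d-4)/2}\int\chi(\kappa)A(K\kappa)e^{-2iK\kappa\cdot X}\dd\kappa,\label{J}\\
\mathcal E_K(x,y)&=\frac1{|B(x,\ell)|}\int_{B(x,\ell)}\int_y^\infty|J_K(x',y')|^2\dd y'\dd x'.\notag
\end{align}
The Fourier transform of $|J_K|^2$ is a band-averaged autocorrelation of the data, of the kind used in \cite{CHL,WXZ}. Plancherel's theorem gives
\begin{equation}\label{Pl}
\|J_K\|_{L^2(\R^d)}^2=\pi^dK^{m-4}\int\chi(\kappa)^2|A(K\kappa)|^2\dd\kappa.
\end{equation}
Finally, for $|p|\le\tan\gamma$ define the tilted Bragg cross-section
\begin{equation}\label{W}
W(x,p)=16\pi^d\int\chi(\kappa)^2(\kappa\cdot\nu_p)^4\,\sigma(x,2\kappa'+2\kappa_dp)\dd\kappa.
\end{equation}

The constants $C$ and $K_0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $D,m,\delta,r,M,\gamma,\chi$ and on finitely many seminorms of $f_0$ and $c$.

\begin{Thm}\label{T1}
Let $f$ be a random surface of order $-m$, with $m>d+1$. For each $K\ge K_0$ there is an event $E_K$, not depending on $M$, with
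\[
\mathbb P(E_K)\ge1-C\exp(-K^\beta/C),
\]
such that on $E_K\cap\{f\in\mathcal F\}$ we have, for all $x\in D$,
\begin{align}
\mathcal E_K(x,y)&\lesssim K^{-1}&&\text{if }y\ge f(x)+\ell,\label{dark}\\
|\mathcal E_K(x,y)-W(x,\nabla f(x))|&\lesssim K^{-\beta}&&\text{if }f(x)-3\ell\le y\le f(x)-\ell.\label{bright}
\end{align}
If $m\ge2d+5\delta$, then on the same event
\begin{equation}\label{two}
K^{m-4}\int\chi(\kappa)^2|A(K\kappa)|^2\dd\kappa=\pi^{-d}\int_DW(x,\nabla f(x))\dd x+O(K^{-\beta}).
\end{equation}
\end{Thm}

Formula \eqref{two} is the two-scale law for a single realization. Since $\delta$ may be taken small, it covers every $m>2d$. The first two estimates give a reconstruction.

\begin{Cor}\label{C1}
Suppose that $\sigma(x,\cdot)>0$ for all $x\in D$, and put
\[
y_K(x)=\sup\{y:\mathcal E_K(x,y)\ge K^{-1/2}\}.
\]
Almost surely on the event $\{\|\nabla f\|_\infty\le\tan\gamma\}$, for every $x\in D$ and all large integers $K$,
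\[
|y_K(x)-f(x)|\le K^{\delta-1},\qquad \mathcal E_K(x,y_K(x)-2\ell)=W(x,\nabla f(x))+O(K^{-\beta}),
\]
with a constant depending on the realization. Hence $A|_{\mathcal C}$ determines $f$ and $\sigma$. For an isotropic surface, the values of $A$ on any open subcone of $\mathcal C$ suffice.
\end{Cor}

Next let $f_1,f_2$ be random surfaces of order $-m$ on one probability space, with any joint law. Denote their amplitudes by $A^{(1)},A^{(2)}$, and measure the discrepancy of the data by
\[
\varepsilon^2=K^{m-4}\int\chi(\kappa)^2|A^{(1)}(K\kappa)-A^{(2)}(K\kappa)|^2\dd\kappa.
\]

\begin{Thm}\label{T2}
Let $m>d+1$, and let $f_1,f_2$ be isotropic with strengths $h_1,h_2\ge h_0>0$ on a ball $D_0\subset D$. For $K\ge K_0$, the estimates
\begin{align*}
\|f_1-f_2\|_{L^2(D_0)}&\le C(\varepsilon+K^{\delta-1}),\\
\|f_1-f_2\|_{H^1(D_0)}+\|h_1-h_2\|_{L^2(D_0)}&\le C(\varepsilon+K^{-\beta})
\end{align*}
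hold with probability at least $\mathbb P(f_1,f_2\in\mathcal F)-C\exp(-K^\beta/C)$. Here $C$ and $K_0$ also depend on $h_0$ and $D_0$.
\end{Thm}

\begin{Rem}
The results say nothing about realizations that violate the slope bound. Suppose that $\|\nabla f_0\|_\infty<\tan\gamma$ and $\|f_0\|_{C^r}<M$. Then $\{f\in\mathcal F\}$ has positive probability. By Fernique's theorem, $f_0+ag\in\mathcal F$ with probability at least $1-Ce^{-1/(Ca^2)}$. The amplitude $a$ is not tied to $K$, so the height of the surface in wavelengths tends to infinity with $K$.

Roughness is essential. If $f\in\mathcal F$ is smooth, Theorem \ref{T3} below applies with arbitrarily large $s$ and gives $A(K\kappa)=O(K^{-N})$ for every $N$. Thus the first estimate of Theorem \ref{T2} fails for every pair of smooth surfaces in $\mathcal F$ that differ on $D_0$.
\end{Rem}

\section{Direct scattering problem}\label{s3}

In this section $f$ is an arbitrary element of $\mathcal F$, and all bounds are uniform in $f$. We identify functions on $\Gamma$ with functions of $x$ and write
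\[
(a,a')=\int_\Gamma aa'\dd S,\qquad \|a\|_K=\|a\|_{L^2(\Gamma)}+K^{-1}\|\nabla_Ta\|_{L^2(\Gamma)},\qquad \langle x\rangle=(1+|x|^2)^{1/2},
\]
where $\nabla_T$ is the tangential gradient. Estimates containing $N$ or multi-indices $\mu,\mu'$ hold for all their values, with constants depending on them.

We use the classical theory of the locally perturbed half-space (see \cite{Wi}; after odd reflection outside a large half-ball, the usual Fredholm argument for exterior problems applies). Let $a\in C^{1,\alpha}$ have compact support. For $\Im k>0$ there is a unique $w\in H^1(\Omega)$ with $(\Delta+k^2)w=0$ and $w|_\Gamma=a$. For $k>0$ there is a unique radiating solution, and it is the $H^1_{loc}$ limit of the solutions with wavenumber $k+i\eta$ as $\eta\downarrow0$. These solutions are $C^1$ up to $\Gamma$. In particular, \eqref{DSP} is well posed. We put $\Lambda_ka=\partial_\nu w$.

\begin{Le}\label{L1}
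For $\Im k>0$ and for $k>0$, the map $\Lambda_k$ extends to a bounded operator $H^1(\Gamma)\to L^2(\Gamma)$ that is symmetric for $(\cdot,\cdot)$. It is holomorphic in $\Im k>0$, and $\Lambda_{k+i\eta}\to\Lambda_k$ weakly as $\eta\downarrow0$. If the supports of $a,a'\in H^1(\Gamma)$ are at Euclidean distance at least $b\ge0$, then for $K\ge1$
\begin{equation}\label{causal}
|(\Lambda_ka,a')|\lesssim(K+|k|)\,e^{-b\Im k}\,\|a\|_K\|a'\|_K.
\end{equation}
\end{Le}

\begin{proof}
Let $\Im k>0$ and $a\in C_0^\infty$. Multiply the equation by $\partial_y\overline w$, integrate over $\{y>f+\eta\}$, take real parts and let $\eta\downarrow0$. This gives
\begin{multline*}
\int_\Gamma\Big[\nu_d\big(|\partial_\nu w|^2-|\nabla_Tw|^2+\Re(k^2)|w|^2\big)+2\Re\big((e_d\cdot\nabla_T\overline w)\,\partial_\nu w\big)\Big]\dd S\\
=-2\Im(k^2)\,\Im\int_\Omega w\,\partial_y\overline w\dd X.
\end{multline*}
Put $I=|(\partial_\nu w,\overline w)|$. Green's formula yields, with norms in $L^2(\Omega)$,
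\[
|\Im(k^2)|\|w\|^2\le I,\qquad \|\nabla w\|^2\le|k|^2\|w\|^2+I.
\]
So the right side of the identity is at most $2\sqrt2|k|I$ in modulus. Since $\nu_d\ge\cos\gamma$, we obtain
\[
\|\Lambda_ka\|_{L^2}\lesssim\|\nabla_Ta\|_{L^2}+|k|\|a\|_{L^2}.
\]
Symmetry and holomorphy follow from the variational formulation. The bound is uniform in $k$, so the assertions for $k>0$ follow by limiting absorption and density.

The function $(\Lambda_ka,a')/(k+iK)$ is therefore holomorphic and bounded by $C\|a\|_K\|a'\|_K$ in the upper half-plane. Now $\Lambda_ka$ is the Fourier--Laplace transform of the normal derivative of the causal wave whose boundary value is $a$ times a Dirac mass at time zero. By finite speed of propagation, our function is the transform of a distribution supported in $[b,\infty)$. By the Paley--Wiener theorem, multiplying it by $e^{-ikb}$ does not increase its supremum. This proves \eqref{causal}.
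\end{proof}

Next we split the surface. Put
\[
L=K^{(s-\delta)/r},\qquad \tau=K^{1-s+\delta}\le K^{-\alpha}.
\]
Note that $L/K$ is a negative power of $K$. Let $f^\flat$ be the mollification of $f$ at scale $1/L$ by a $C_0^\infty$ kernel of integral one whose moments of orders $1,\dots,\lfloor r\rfloor$ vanish. Let $f^\sharp=f-f^\flat$. Both functions are supported in a fixed ball, and
\begin{equation}\label{split}
K|f^\sharp|+|\nabla f^\sharp|\lesssim\tau,\qquad |\partial^\mu\nabla f^\flat|\lesssim L^{|\mu|-\alpha}\quad(|\mu|\ge1).
\end{equation}
Fix a compact neighborhood $\Sigma\subset\mathcal C$ of $\operatorname{supp}\chi$, and $\gamma'>\gamma$ such that $\gamma'<\vartheta<\pi/2-3\gamma'$ on $\Sigma$. For large $K$ we have $|\nabla f^\flat|\le\tan\gamma'$.

From now on $k\theta=K\kappa$ with $\kappa\in\Sigma$. We write
\[
\lambda(\xi)=\sqrt{|\kappa|^2-|\xi|^2},\qquad \omega(p)=\kappa-2(\kappa\cdot\nu_p)\nu_p,\qquad \phi(x)=\kappa\cdot(x,f^\flat(x)).
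\]
Thus $\omega(p)$ is the mirror image of $\kappa$ in a plane of slope $p$. Let $S$ be the class of functions $a(x,\kappa,t)$, depending on $K$ and $f$, such that
\[
|\partial_x^\mu\partial_{\kappa,t}^{\mu'}a|\lesssim L^{|\mu|}\langle x\rangle^{-N}\qquad(\kappa\in\Sigma,\ |t|\le1).
\]
The next lemma builds an almost exact solution for the surface $f^\flat$ which sends nothing back to the source.

\begin{Le}\label{L2}
There is a solution $v=u^0+v^{sc}$ of the Helmholtz equation in $\R^d$ such that
\begin{equation}\label{Her}
v^{sc}(X)=\int e^{iK(\xi\cdot x+\lambda(\xi)y)}H(\xi)\dd\xi,\qquad H\in C_0^\infty(\{|\xi|<|\kappa|\}),\quad H(-\kappa')=0.
\end{equation}
Moreover, $v(x,f^\flat(x)+t/K)=e^{iK\phi(x)}V(x,\kappa,t)$ for $|t|\le1$, where
\begin{equation}\label{V}
V-\big(e^{it\kappa_d}-e^{it\omega_d(\nabla f^\flat(x))}\big)\in K^{-\alpha}S,\qquad V|_{t=0}\in\tau^2S.
\end{equation}
\end{Le}

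\begin{proof}
Let $|p|\le\tan\gamma'$. The vector $\omega(p)$ is obtained from $\omega(0)$ by a rotation through at most $2\gamma'$. Its angle with $e_d$ is therefore at most $\vartheta+2\gamma'<\pi/2-\gamma'$. Also $\omega(p)\ne-\kappa$, because $\vartheta>\gamma'$. So there is a cutoff $\zeta(\xi)$, depending smoothly on $\kappa$, that equals one near all the points $\omega'(p)$ and has compact support in $\{|\xi|<|\kappa|\cos\gamma',\ \xi\ne-\kappa'\}$.

For a function $a$ with $a+1\in S$, to be chosen below, set
\begin{multline*}
v(X)=e^{iK\kappa\cdot X}\\
+\Big(\frac K{2\pi}\Big)^n\int\Big(\int e^{iK[\xi\cdot(x-x')+\lambda(\xi)(y-f^\flat(x'))+\phi(x')]}\zeta(\xi)\dd\xi\Big)a(x')\dd x'.
\end{multline*}
If $f^\flat=0$ and $a=-1$, this is $u^0$, since $\zeta(\kappa')=1$. In general $e^{iK(\phi-\lambda f^\flat)}a+e^{iK\kappa'\cdot x'}$ is rapidly decreasing in $x'$. Hence $v-u^0$ has the form \eqref{Her}, with $H$ a smooth multiple of $\zeta$.

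Let $F(x,x')$ be the average of $\nabla f^\flat$ over the segment $[x',x]$. At $y=f^\flat(x)+t/K$ the phase of the integrand equals $K\phi(x)+t\lambda+K(x-x')\cdot\eta$, where
\[
\eta=\xi-\kappa'+(\lambda(\xi)-\kappa_d)p,\qquad p=F(x,x').
\]
The components of $\eta$ are the scalar products of $(\xi,\lambda)-\kappa$ with a basis of the plane of slope $p$. On $\operatorname{supp}\zeta$ we have $(\xi,\lambda)\cdot\nu_p>0$. Hence $\xi\mapsto\eta$ is a diffeomorphism there, its Jacobian is $1-p\cdot\xi/\lambda>0$, and $\eta=0$ corresponds to $(\xi,\lambda)=\omega(p)$. The function
\[
q_t(p,\eta)=\frac{e^{it\lambda}\zeta(\xi)}{1-p\cdot\xi/\lambda}
\]
is smooth in $(\kappa,t,p,\eta)$ and compactly supported in $\eta$. It satisfies
\[
q_t(p,0)=e^{it\omega_d(p)}q_0(p,0),\qquad q_0(p,0)>0,\qquad q_0(0,0)=1.
\]
Let $\check q_t(p,z)$ be its inverse Fourier transform in $\eta$. Substituting $z=K(x-x')$, we find $V=e^{it\kappa_d}+T_ta$, where
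\[
T_ta(x)=\int\check q_t\big(F(x,x-z/K),z\big)\,a(x-z/K)\dd z.
\]

Replacing $z/K$ by $0$ in the arguments of $F$ and $a$ gives $q_t(\nabla f^\flat,0)a$. By the fundamental theorem of calculus, the error is an integral of terms that carry a factor $z/K$ and a factor $\nabla a$ or $\nabla^2f^\flat$, evaluated on $[x-z/K,x]$. Each further $x$-derivative costs at most $L$. Decay in $x$ follows from $\langle x\rangle\lesssim\langle x'\rangle\langle z\rangle$ for $x'$ on that segment, since $\check q_t$ is a Schwartz function of $z$. By \eqref{split},
\begin{equation}\label{calc}
T_ta-q_t(\nabla f^\flat,0)a\in
\begin{cases}
(L/K)S&\text{if }a\in S,\\
K^{-\alpha}S&\text{if $a$ is a smooth function of }(\kappa,\nabla f^\flat).
\end{cases}
\end{equation}
In the second case we used $\nabla a\in L^{1-\alpha}S$ and $L^{1-\alpha}/K\le K^{-\alpha}$.

Put $a_0=1/q_0(\nabla f^\flat,0)$, $\mathcal R=\mathrm{Id}-a_0T_0$ and $a=-\sum_{j=0}^{N_0-1}\mathcal R^ja_0$. By \eqref{calc}, $\mathcal R^ja_0\in K^{-\alpha}(L/K)^{j-1}S$ for $j\ge1$. Since $a_0-1\in S$, we have $a+1\in S$. The sum telescopes, and
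\[
T_0a=-1+a_0^{-1}\mathcal R^{N_0}a_0.
\]
A large fixed $N_0$ gives the second assertion in \eqref{V}. The first follows from \eqref{calc} and $a+a_0\in K^{-\alpha}S$.
\end{proof}

The following decomposition takes the place of the Born series.

\begin{Thm}\label{T3}
For $\kappa\in\Sigma$ and large $K$ we have $A(K\kappa)=A_1+A_2$, where
\begin{align}
A_1&=K\int e^{2iK\kappa\cdot P(x)}\big[4(\kappa\cdot\nu(x))^2Kf^\sharp(x)+B(x,\kappa)\big]\dd x,\label{A1}\\
A_2&=(\Lambda_kv,v),\qquad v(P(x))=e^{iK\kappa\cdot P(x)}U(x,\kappa),\notag
\end{align}
and
\begin{equation}\label{BU}
|\partial_\kappa^\mu B|\lesssim\tau K^{-\alpha}\langle x\rangle^{-N},\qquad
|\partial_\kappa^\mu U|+K^{-1}|\nabla_x\partial_\kappa^\mu U|\lesssim\tau\langle x\rangle^{-N}.
\end{equation}
In particular, $|A_1|\lesssim K\tau$ and $|A_2|\lesssim K\tau^2$.
\end{Thm}

\begin{proof}
Apply the usual far-field formula to the odd extension of $u^{sc}$ on a large sphere, and then Green's formula inside the upper hemisphere. This gives
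\[
A=(u^{sc},\partial_\nu u^0)-(u^0,\partial_\nu u^{sc})=-(u^0,\partial_\nu u).
\]
We have $\partial_\nu u^{sc}=-\Lambda_ku^0$. We also have $\partial_\nu v^{sc}=\Lambda_kv^{sc}$. Indeed, replacing $K\lambda$ by $\sqrt{(k+i\eta)^2-K^2|\xi|^2}$ in \eqref{Her} gives an $H^1(\Omega)$ solution, and we may let $\eta\downarrow0$ by Lemma \ref{L1}. The symmetry of $\Lambda_k$ and Green's formula now yield
\[
(v^{sc},\partial_\nu u)=(v^{sc},\partial_\nu u^0)-(\partial_\nu v^{sc},u^0)
=2iK\kappa_d\int v^{sc}(x,0)e^{iK\kappa'\cdot x}\dd x.
\]
The last integral vanishes because $H(-\kappa')=0$. So $A=-(v,\partial_\nu u)$. Since $\partial_\nu u=\partial_\nu v-\Lambda_kv$, we obtain $A=A_1+A_2$ with $A_1=-(v,\partial_\nu v)$.

On $\Gamma$ we have $t=Kf^\sharp(x)$, so $U=e^{-i\kappa_dt}V(x,\kappa,t)$. Taylor's formula in $t$, with \eqref{split} and \eqref{V}, gives the bound for $U$ in \eqref{BU}. Since $\kappa_d-\omega_d(p)=2(\kappa\cdot\nu_p)(\nu_p)_d$, it also gives
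\[
U=2i(\kappa\cdot\nu)\nu_d\,Kf^\sharp+O(\tau K^{-\alpha}\langle x\rangle^{-N}).
\]
Next, $\partial_\nu v\dd S=(\partial_yv-\nabla f\cdot\nabla_xv)\dd x$, where
\[
\partial_yv=Ke^{iK\phi}\partial_tV,\qquad \nabla_xv=e^{iK\phi}\big(iKV\nabla\phi+\nabla_xV-K\partial_tV\,\nabla f^\flat\big).
\]
On $\Gamma$ both $V$ and $K^{-1}\nabla_xV$ are $O(\tau)$. Therefore
\[
\partial_\nu v\dd S=Ke^{iK\kappa\cdot P}\big[2i(\kappa\cdot\nu)/\nu_d+O(K^{-\alpha})\big]\dd x.
\]
All these error bounds persist under differentiation in $\kappa$. Multiplying the two expansions proves \eqref{A1}. The bound for $A_2$ follows from \eqref{causal} with $b=0$.
\end{proof}

\section{Stability for the inverse random surface problem}\label{s4}

Write $J_K=J_{K,1}+J_{K,2}$, where $J_{K,j}$ is defined by \eqref{J} with $A_j$ in place of $A$. We evaluate these functions at
\[
X=(x,f(x)+t/K),\qquad t\in\R,
\]
so that $\dd X=K^{-1}\dd x\dd t$. The normalization in \eqref{J} satisfies
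\begin{equation}\label{norm}
K^{(m+d-4)/2}K^{1-n}=K^{1/2}K^{s-1},\qquad K^{s-1}\tau=K^\delta.
\end{equation}

\subsection{Analysis of the Bragg term}

For $|p|\le\tan\gamma$ define
\begin{align*}
\psi_{p,t}(z)&=4\int\chi(\kappa)(\kappa\cdot\nu_p)^2e^{-2i[\kappa'\cdot z+\kappa_d(t+p\cdot z)]}\dd\kappa,\\
G_K(x,p,t)&=K^s\int f(x-z/K)\,\psi_{p,t}(z)\dd z.
\end{align*}
The function $\psi_{p,t}(z)$ and its $p$-derivatives are Schwartz functions of $(z,t)$. Since $|\kappa'|>|\kappa_d|\tan\gamma$ on $\operatorname{supp}\chi$, their Fourier transforms in $z$ are supported in a fixed compact annulus that avoids the origin. In particular, all their moments in $z$ vanish.

\begin{Le}\label{L3}
For every $f\in\mathcal F$,
\begin{align}
|G_K|+|\nabla_pG_K|&\lesssim K^\delta\langle x\rangle^{-N}\langle t\rangle^{-N},\label{G}\\
|K^{-1/2}J_{K,1}(X)-G_K(x,\nabla f(x),t)|&\lesssim K^{\delta-\alpha}\langle x\rangle^{-N}\langle t\rangle^{-N}.\label{J1}
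\end{align}
\end{Le}

\begin{proof}
Expand $f^\flat(x-z/K)$ by Taylor's formula. The vanishing moments and \eqref{split} show that $f^\flat$ contributes $O(K^{s}(L/K)^N\langle x\rangle^{-N}\langle t\rangle^{-N})$ to $G_K$ and to $\nabla_pG_K$. For large $N$ this is negligible, so we may replace $f$ by $f^\sharp$ in $G_K$. As $K^s|f^\sharp|\lesssim K^\delta$, this proves \eqref{G}.

Let $p_z$ be the average of $\nabla f$ over $[x-z/K,x]$. Then
\[
K\big(X-P(x-z/K)\big)=(z,t+p_z\cdot z).
\]
By \eqref{A1} and \eqref{norm}, with $x'=x-z/K$,
\begin{multline*}
K^{-1/2}J_{K,1}(X)=K^{s-1}\iint\chi(\kappa)\big[4(\kappa\cdot\nu(x'))^2Kf^\sharp(x')+B(x',\kappa)\big]\\
\times e^{-2i\kappa\cdot(z,\,t+p_z\cdot z)}\dd\kappa\dd z.
\end{multline*}
The $\kappa$-integral decreases rapidly in $|z|+|t|$, uniformly for bounded slopes. Moreover,
\[
|p_z-\nabla f(x)|+|\nu(x')-\nu(x)|\lesssim K^{-\alpha}|z|^\alpha.
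\]
We drop $B$, replace $p_z$ by $\nabla f(x)$ and replace $\nu(x')$ by $\nu(x)$. Each step costs $O(K^{s-1}\tau K^{-\alpha}\langle x\rangle^{-N}\langle t\rangle^{-N})$. This gives \eqref{J1}.
\end{proof}

We now prove the ergodicity estimate. Let $D_1$ be the $1$-neighborhood of $D$, and put
\[
Y_K(x,p)=\frac1{|B(x,\ell)|}\int_{B(x,\ell)}\int_\R|G_K(x',p,t)|^2\dd t\dd x'.
\]
The estimate is uniform in $p$, which allows the random choice $p=\nabla f(x)$.

\begin{Le}\label{L4}
There is an event $E_K$, not depending on $M$, with $\mathbb P(E_K^c)\le C\exp(-K^\beta/C)$, such that on $E_K\cap\{f\in\mathcal F\}$
\[
|Y_K(x,p)-W(x,p)|\lesssim K^{-\beta}\qquad\text{for all }x\in D_1,\ |p|\le\tan\gamma.
\]
\end{Le}

\begin{proof}
Define $\widetilde G_K$ and $\widetilde Y_K$ with $g$ in place of $f$. Since $f_0$ is smooth, the vanishing moments give $|Y_K^{1/2}-\widetilde Y_K^{1/2}|\lesssim K^{-1}$.

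Let $\psi_1,\psi_2$ be Schwartz functions with Fourier support in a fixed compact annulus avoiding the origin. Put $g_j(x)=K^s\int g(x-z/K)\psi_j(z)\dd z$. The definition of the symbol $c$ and the relation $2s+n=m$ give
\begin{multline*}
\mathbb E\big[g_1(x)\overline{g_2(x')}\big]\\
=(2\pi)^{-n}\iint\psi_1(z)e^{i(K(x-x')-z)\cdot\xi}K^mc(x-z/K,K\xi)\overline{\widehat\psi_2(\xi)}\dd\xi\dd z.
\end{multline*}
Integration by parts in $\xi$ bounds this by $C\langle K(x-x')\rangle^{-N}$. For $x=x'$ it equals
\[
(2\pi)^{-n}\int\widehat\psi_1(\xi)\overline{\widehat\psi_2(\xi)}\,\sigma(x,\xi)\dd\xi+O(K^{-1}).
\]
The constants are controlled by products of Schwartz seminorms of $\psi_1$ and $\psi_2$.

Take $\psi_1=\psi_2=\psi_{p,t}$. Use the variables $\xi=-2(\kappa'+\kappa_dp)$ and $-2\kappa_d$, whose Jacobian is $2^d$, and Plancherel's theorem in $t$. Since $\sigma$ is even,
\[
(2\pi)^{-n}\iint|\widehat\psi_{p,t}(\xi)|^2\sigma(x,\xi)\dd\xi\dd t=W(x,p).
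\]
Hence $\mathbb E\widetilde Y_K(x,p)=W(x,p)+O(\ell)$. The covariance bound also applies to $\overline{\psi_{p,t}}$. Isserlis' formula therefore gives
\[
\operatorname{Var}\widetilde Y_K(x,p)\lesssim\ell^{-2n}\iint_{B(x,\ell)^2}\langle K(x'-x'')\rangle^{-2N}\dd x'\dd x''\lesssim(K\ell)^{-n}\le K^{-\delta}.
\]
A variable $Z$ in the second Wiener chaos satisfies $\mathbb P(|Z|>a\|Z\|_{L^2})\le Ce^{-a/C}$ for all $a>0$; see \cite[Chapter 6]{Ja}. Since $\beta=\delta/4$, it follows that
\[
\mathbb P\big(|\widetilde Y_K(x,p)-\mathbb E\widetilde Y_K(x,p)|>K^{-\beta}\big)\le C\exp(-K^\beta/C).
\]

Let $E_K$ be the event that this deviation is at most $K^{-\beta}$ at every point of a $K^{-2}$-net of $D_1\times\{|p|\le\tan\gamma\}$. The net has polynomially many points, so a union bound gives the stated probability. If $f\in\mathcal F$, then \eqref{G} shows that $Y_K$ is Lipschitz in $(x,p)$ with constant $O(K^{2\delta}/\ell)=O(K^{1+\delta})$. The estimate thus extends from the net to all $(x,p)$.
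\end{proof}

\subsection{Analysis of the multiple scattering term}

By \eqref{Pl} and Theorem \ref{T3},
\begin{equation}\label{J2L2}
\|J_{K,2}\|_{L^2(\R^d)}\lesssim K^{m/2-1}\tau^2=K^{d-m/2+2\delta}.
\end{equation}
This is small only when $m>2d$. The next lemma shows that $J_{K,2}$ is small near and above the surface for every $m>d+1$. The reason is that a wave which travels between two surface points returns late, and so is imaged below $\Gamma$.

\begin{Le}\label{L5}
For every $f\in\mathcal F$,
\[
K^{-1/2}|J_{K,2}(X)|\lesssim K^{\delta-\alpha}\begin{cases}\langle t\rangle^{-N},&t\ge0,\\ \langle t\rangle^{2n},&t<0.\end{cases}
\]
\end{Le}

\begin{proof}
Choose $\varpi\in C_0^\infty(\R^n)$ with $\sum_{j\in\mathbb Z^n}\varpi(\cdot-j)=1$. Put $x_j=j/K$, $P_j=P(x_j)$ and
\[
a_j(x,\kappa)=\varpi(Kx-j)\,e^{iK\kappa\cdot(P(x)-P_j)}\,U(x,\kappa).
\]
Then $v|_\Gamma=\sum_je^{iK\kappa\cdot P_j}a_j$, and the series converges absolutely in $H^1(\Gamma)$. The function $a_j$ is supported within $C/K$ of $P_j$. By \eqref{BU}, $\|\partial_\kappa^\mu a_j\|_K\lesssim\tau K^{-n/2}$. We have $J_{K,2}=K^{(m+d-4)/2}\sum_{j,l}I_{jl}$, where
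\[
I_{jl}=\int\chi(\kappa)e^{iK\kappa\cdot Z}\big(\Lambda_{K|\kappa|}a_j,a_l\big)\dd\kappa,\qquad Z=P_j+P_l-2X.
\]
By \eqref{causal}, $|I_{jl}|\lesssim K^{1-n}\tau^2$. We improve this bound in three steps.

\emph{Step 1: a geometric inequality.} Write $\kappa=\varrho\theta$ with $|\the{}\theta|=1$, and set
\[
b=|P_j-P_l|,\quad R=|P_j-X|+|P_l-X|,\quad Z_\perp=Z-(\theta\cdot Z)\theta,\quad t_-=\max\{-t,0\}.
\]
We claim that, for $\kappa\in\Sigma$,
\begin{equation}\label{geo}
R\le C_1\big(|Z_\perp|+(\theta\cdot Z+b)_++t_-/K\big).
\end{equation}
Put $z=-\theta\cdot Z$ and $\eta=|Z_\perp|+(b-z)_+$. Then $b\le z+\eta$ and $R\le|Z|+b\le2|z|+2\eta$. If $z<0$, then $|z|\le\eta$ and the claim follows.

Suppose that $z\ge0$. Since $2(P_j-X)=Z+P_j-P_l$, and similarly for $P_l$,
\[
|x_j-x|+|x_l-x|\le z\sin\vartheta+|Z_\perp|+b\le z(1+\sin\vartheta)+2\eta.
\]
The last component of $Z$ satisfies
\[
z\cos\vartheta-\eta\le f(x_j)+f(x_l)-2f(x)-2t/K\le\tan\gamma\,(|x_j-x|+|x_l-x|)+2t_-/K.
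\]
The condition $\vartheta<\pi/2-2\gamma$ is equivalent to $\cos\vartheta>(1+\sin\vartheta)\tan\gamma$. Hence $z\lesssim\eta+t_-/K$, and \eqref{geo} follows.

\emph{Step 2: decay of $I_{jl}$.} We show that
\begin{equation}\label{Ijl}
|I_{jl}|\lesssim K^{1-n}\tau^2\langle KR\rangle^{-N}\qquad\text{if }KR\ge2C_1t_-.
\end{equation}
We may assume $KR\ge1$. By \eqref{geo}, $|Z_\perp|+(\theta\cdot Z+b)_+\ge R/(2C_1)$. Using a smooth function of $|Z_\perp|^2/R^2$, split $I_{jl}$ into two parts. On the first, $|Z_\perp|\ge R/(8C_1)$. On the second, $|Z_\perp|\le R/(4C_1)$, and hence $\theta\cdot Z+b\ge R/(4C_1)$. The cutoffs have bounded derivatives in $\theta$ because $|Z|\le R$.

In the first part we integrate by parts in $\theta$. The operator $\Lambda_{K\varrho}$ does not depend on $\theta$, and the spherical gradient of the phase is $K\varrho Z_\perp$. Each integration by parts therefore gains a factor $(KR)^{-1}$.

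In the second part we fix $\theta$ and move $\varrho$ into the upper half-plane. Extend each of the functions $a=\varrho^n\chi a_j$ and $a=a_l$ by
\[
\widetilde a(\varrho+i\varrho')=\sum_{\iota=0}^N\frac{(i\varrho')^\iota}{\iota!}\,\partial_\varrho^\iota a(\varrho),\qquad 0\le\varrho'\le1.
\]
The extension does not enlarge the support in $x$, and $\|\overline\partial\widetilde a\|_K\lesssim(\varrho')^N\tau K^{-n/2}$. The two supports are at distance at least $b-C/K$. By Lemma \ref{L1}, the extended integrand $\Xi$ satisfies
\[
|\Xi|+(\varrho')^{-N}|\overline\partial\Xi|\lesssim K^{1-n}\tau^2e^{-K\varrho'(\theta\cdot Z+b)}\le K^{1-n}\tau^2e^{-KR\varrho'/(4C_1)}.
\]
It vanishes for $\varrho$ outside a fixed compact interval. Apply Stokes' formula on $\varrho'_0<\varrho'<1$ and let $\varrho_0'\downarrow0$ by dominated convergence. The integral over the real axis is then bounded by a constant times
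\[
K^{1-n}\tau^2\Big(e^{-KR/(4C_1)}+\int_0^1(\varrho')^Ne^{-KR\varrho'/(4C_1)}\dd\varrho'\Big).
\]
This proves \eqref{Ijl}.

\emph{Step 3: summation.} Since $\Gamma$ is a Lipschitz graph,
\[
KR\gtrsim|j-Kx|+|l-Kx|+|t|.
\]
If $t\ge0$, then \eqref{Ijl} applies to all pairs, and $\sum|I_{jl}|\lesssim K^{1-n}\tau^2\langle t\rangle^{-N}$. If $t<0$, it applies to all but $O(\langle t\rangle^{2n})$ pairs, and for those we use the trivial bound. The lemma follows from \eqref{norm} and $\tau\le K^{-\alpha}$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
We work on $E_K\cap\{f\in\mathcal F\}$, with $E_K$ from Lemma \ref{L4}. With $t_0(x')=K(y-f(x'))$,
\[
\mathcal E_K(x,y)=\frac1{|B(x,\ell)|}\int_{B(x,\ell)}\int_{t_0(x')}^\infty\big|K^{-1/2}J_K(x',f(x')+t/K)\big|^2\dd t\dd x'.
\]
Since $\tan\gamma<1/2$, we have $|f(x')-f(x)|\le\ell/2$ on $B(x,\ell)$. If $y\ge f(x)+\ell$, then $t_0\ge K^\delta/2$. Lemmas \ref{L3} and \ref{L5} with large $N$ then give \eqref{dark}.

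If $f(x)-3\ell\le y\le f(x)-\ell$, then $-4K^\delta\le t_0\le-K^\delta/2$. We view $\mathcal E_K^{1/2}$ as an $L^2$ norm and make three replacements.
\begin{enumerate}
\item Replace $K^{-1/2}J_K$ by $G_K(x',\nabla f(x'),t)$. By \eqref{J1} and Lemma \ref{L5}, this costs $O(K^{\delta-\alpha+(2n+1/2)\delta})$.
\item Extend the $t$-integral to $\R$. By \eqref{G}, this costs $O(K^{-1})$.
\item Replace $\nabla f(x')$ by $\nabla f(x)$. By \eqref{G}, this costs $O(K^\delta\ell^\alpha)$.
\end{enumerate}
As $\alpha\ge(2n+4)\delta$, each error is $O(K^{-\delta})$. Thus
\[
\mathcal E_K(x,y)^{1/2}=Y_K(x,\nabla f(x))^{1/2}+O(K^{-\delta}).
\]
Lemma \ref{L4} and the boundedness of $W$ give \eqref{bright}.

Now let $m\ge2d+5\delta$. By \eqref{J2L2} and \eqref{J1},
\[
\|J_K\|_{L^2}=\Big(\iint|G_K(x,\nabla f(x),t)|^2\dd t\dd x\Big)^{1/2}+O(K^{-\delta/2}).
\]
By Fubini's theorem we may average the integrand over balls of radius $\ell$ without changing the integral. Centers outside $D_1$ contribute $O(K^{-1})$, because $f$ is supported in $\overline D$ and $\psi_{p,t}$ decreases rapidly. For centers in $D_1$, replacement (3) and Lemma \ref{L4} show that the average equals $W(x,\nabla f(x))+O(K^{-\beta})$. Since $W$ vanishes for $x\notin D$, \eqref{Pl} yields \eqref{two}.
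\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By the Borel--Cantelli lemma, almost surely $E_K$ occurs for all large integers $K$. On the slope event, $f\in\mathcal F$ almost surely for some integer $M$.

Fix $x\in D$. Then $W(x,\nabla f(x))>0$, so \eqref{dark} and \eqref{bright} give $|y_K(x)-f(x)|\le\ell$ for large $K$. The height $y_K(x)-2\ell$ therefore lies in the range of \eqref{bright}. This recovers $f$, hence $\nabla f$, and also $W(x,\nabla f(x))$.

In the isotropic case $W(x,p)=h(x)w(p)$ with a known smooth positive function $w$, so a single cutoff $\chi$ determines $h$. In general we use countably many cutoffs that concentrate at a dense set of points of $\mathcal C$. By \eqref{W}, they determine $\sigma(x,\kappa'+\kappa_d\nabla f(x))$ for every $\kappa\in\mathcal C$. For fixed $\kappa_d$ and $|\kappa'|$, these vectors fill a sphere that encloses the origin. Homogeneity then gives $\sigma$.
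\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We work on the event where $f_1,f_2\in\mathcal F$ and both events of Theorem \ref{T1} occur. It has the stated probability. Put $W_j=h_jw(\nabla f_j)$. These functions are bounded above and below by positive constants on $D_0$. Define
\[
Q(x)^2=\frac1{|B(x,\ell)|}\int_{B(x,\ell)}\int_\R|J_K^{(1)}-J_K^{(2)}|^2\dd y\dd x'.
\]
By \eqref{Pl}, $\|Q\|_{L^2(\R^n)}=\pi^{d/2}\varepsilon$. By the triangle inequality, for all $x$ and $y$,
\begin{equation}\label{tri}
\big|\mathcal E_K^{(1)}(x,y)^{1/2}-\mathcal E_K^{(2)}(x,y)^{1/2}\big|\le Q(x).
\end{equation}

Let $\varphi=f_1-f_2$ and $\mathcal B=\{x\in D_0:|\varphi(x)|>2\ell\}$. For $x\in\mathcal B$, take $y=\max_jf_j(x)-\ell$. Then \eqref{bright} applies to the higher surface and \eqref{dark} to the lower one. So \eqref{tri} gives $Q(x)\gtrsim1$ for large $K$. Chebyshev's inequality yields
\[
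|\mathcal B|\lesssim\varepsilon^2,
\]
and the first estimate of the theorem follows.

For $x\in D_0\setminus\mathcal B$, the two intervals $[f_j(x)-3\ell,f_j(x)-\ell]$ have a common point. There \eqref{bright} and \eqref{tri} give $|W_1-W_2|\lesssim Q+K^{-\beta}$. Together with the bound on $|\mathcal B|$, this shows that
\begin{equation}\label{WW}
\|W_1-W_2\|_{L^2(D_0)}\lesssim\varepsilon+K^{-\beta}.
\end{equation}

It remains to compare the slopes. Put $\rho=\ell^{1/2}$ and
\[
\mathcal B'=\{x\in D_0:|\nabla\varphi(x)|>C_2\rho^\alpha\},
\]
where $C_2$ is large. Let $x\in\mathcal B'$. Since $\nabla\varphi$ is bounded in $C^\alpha$, the derivative of $\varphi$ in the direction of $\nabla\varphi(x)$ is at least $C_2\rho^\alpha/2\ge C_2\rho/2$ throughout $B(x,\rho)$. On each chord in this direction, the set $\{|\varphi|\le2\ell\}$ has length at most $8\rho/C_2$. Since $|B(x,\rho)\cap D_0|\gtrsim\rho^n$, a large choice of $C_2$ gives $|\mathcal B\cap B(x,\rho)|\gtrsim\rho^n$. Integrating over $x\in\mathcal B'$, we get $|\mathcal B'|\lesssim|\mathcal B|$. Therefore
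\[
\|\nabla\varphi\|_{L^2(D_0)}\lesssim\varepsilon+\ell^{\alpha/2}\le\varepsilon+K^{-\beta}.
\]
Finally, $|h_1-h_2|\lesssim|W_1-W_2|+|\nabla\varphi|$, and \eqref{WW} gives the second estimate.
\end{proof}

\section{Conclusion}

One realization of the oblique echo of a sound-soft Gaussian surface of moderate slope determines the surface and the principal symbol of its covariance. For isotropic surfaces the recovery is Lipschitz stable with high probability, up to an error that decreases with the frequency. This holds for every order at which the surface has a finite slope.

Three questions are left open. We have proved the law \eqref{two} for the total backscattered energy only for $m>2d$; its extension to $d+1<m\le2d$ requires a bound on the image below the surface. Steeper surfaces produce shadows and repeated specular reflections, which Lemma \ref{L2} does not cover. Sound-hard and penetrable surfaces would need a substitute for the uniform estimate of Lemma \ref{L1}.

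\end{document}
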